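# Disjunctive Causes in Sequential Term Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can one tell efficiently whether a set of rewrite rules can be evaluated lazily, one needed step at a time? For orthogonal term rewriting systems the standard criterion is Huet and Lévy's strong sequentiality. Klop and Middeldorp conjectured that deciding it is NP-complete, and the question is Problem 8 of the RTA list of open problems. We prove that it is EXPTIME-complete. The lower bound holds over a fixed signature, and for every class lying between the strongly sequential and the sequential systems. The proof has a parallel in left-linear graph rewriting: when causes are disjunctive, independence depends on the past. We show that a similar dependence can store the configuration of an alternating machine. A second construction, in which a merge can be undone in two ways, yields a finite confluent system with no computable normalising one-step strategy. This answers Problem 10 of the same list.

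## 1 Introduction

A lazy evaluator should contract a redex only when this cannot be avoided. Huet and Lévy [8] showed that in an orthogonal term rewriting system such a needed redex exists in every reducible term, although in general it cannot be computed. They therefore isolated the *strongly sequential* systems, where a needed redex can be found by inspecting the left-hand sides alone, and proved that this class is decidable.

The cost of the decision has remained unclear. Klop and Middeldorp [11] gave new decision procedures and conjectured that the problem is NP-complete. Their question entered the RTA list in 1991 as Problem 8 [5], and membership in co-NP has been put forward too (see [7]). Comon [4] obtained an exponential-time algorithm through tree automata. Polynomial algorithms exist for restricted classes, notably the forward-branching systems [6], which include the strongly sequential constructor systems. Larger decidable classes, which take the right-hand sides partly into account, appear in [4, 9, 12]. We know of no earlier hardness result for the problem.

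Our construction has a parallel in another area. Baldan, Castelnovo, Corradini and Gadducci [2] study when two steps of a left-linear graph rewriting system are independent. Their rules may merge items, so a step can have several alternative causes. Independence then ceases to be a property of the two steps alone: it persists when a third step is moved into their past, but it may be lost when a step is moved out of it. They also show that a merge can leave two different ways of switching back. They restore uniqueness by attaching every item of a left-hand side to a *root*, which is never merged.

To see what this has to do with lazy evaluation, consider the following left-hand sides, a variant of an example of Huet and Lévy:

$$F(G(1,x),2)\qquad F(G(x,1),3)\qquad F(4,x)\qquad G(5,5).$$

Write $\Omega$ for an unevaluated argument. In $G(\Omega,\Omega)$ both arguments are needed, and in $F(\Omega,\Omega)$ the first one is. Yet in $F(G(\Omega,\Omega),\Omega)$ the left-hand sides single out no needed argument. The first two rules are still under consideration when we reach $G$, and each offers a reason to ignore one of its arguments. One such reason suffices, and it may come from the path already travelled.

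This failure of transitivity is well known, and it is usually treated as a defect to be excluded [6, 16]. It resembles disjunctive causality in the sense of [2], and we use it instead as memory. Two properties drive the construction.

1. *One-sided globality.* We define neededness relative to a past, namely the set of patterns still under consideration. Enlarging the past can only make more positions dispensable. Old patterns can thus keep new ones alive, and information outlives the patterns that first carried it.
2. *Unique witnesses.* Each instruction of the simulated machine owns private positions, which play the part of the roots of [2]. An attempt to force an instruction identifies it uniquely and erases the rest of the past.

The objects here differ from those of [2].

We obtain that strong sequentiality is EXPTIME-complete, which matches Comon's bound. Hence the problem is not in P, and the conjecture fails unless NP = EXPTIME. The same reduction gives a lower bound for all the larger classes mentioned above.

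Kennaway [10] showed that weakly orthogonal systems have a computable normalising one-step strategy even when they are not sequential (see also [1]). He asked whether every finite Church-Rosser system has one [5, Problem 10]. A short construction, in which a merge can be undone in two ways, shows that the answer is negative.

*Synopsis.* In §2 we recall orthogonal systems and sequentiality. In §3 we introduce indices relative to a past, encode a game into rules, and state the main results. In §4 we mention some remaining questions. Appendix A collects basic facts on $\Omega$-reduction and Appendix B contains the proofs.

## 2 Orthogonal systems and sequentiality

This section fixes notation, following [8, 11]. Signatures and sets of rules are finite.

### 2.1 Partial terms

Terms may contain an extra constant $\Omega$, whose positions are called *holes*. Variables in the terms being rewritten are treated as constants. We write $t|_v$ for the subterm at position $v$, and $t[v\leftarrow s]$ for the result of replacing it by $s$.

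We write $s\le t$ if $t$ arises from $s$ by replacing holes with terms. Two terms are *compatible*, written $s\uparrow t$, if they have a common upper bound. Equivalently, they have the same symbol wherever both have a symbol other than $\Omega$. If $s\le s'$ and $s'\uparrow t$, then $s\uparrow t$.

**Definition 2.1 (Orthogonal system).** The *scheme* of a left-linear rule is its left-hand side with all variables replaced by $\Omega$. A left-linear system is *orthogonal* if the schemes of distinct rules are incompatible, and no proper subterm of a scheme, other than $\Omega$, is compatible with a scheme.

We denote the set of schemes by $L$. A *redex* is a term $t$ with $t\ge l$ for some $l\in L$. A symbol is *defined* if it is the root of a scheme.

### 2.2 Needed holes and indices

**Definition 2.2 (Sequentiality).** An *$\Omega$-normal form* is a term containing a hole and no redex. A hole $u$ of $t$ is *needed* if $s|_u\ne\Omega$ for every $s\ge t$ that rewrites to a normal form without holes. An orthogonal system is *sequential* if every $\Omega$-normal form has a needed hole.

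Strong sequentiality is obtained by allowing a redex to rewrite to any term. We use its standard equivalent description [8, 11]. An *$\Omega$-reduction* step replaces by $\Omega$ a subterm that differs from $\Omega$ and is compatible with a scheme. This relation is terminating and confluent, and $\omega(t)$ denotes the resulting normal form of $t$. Let $\bullet$ be a fresh constant.

**Definition 2.3 (Strong sequentiality).** A hole $u$ of $t$ is an *index* if $\omega(t[u\leftarrow\bullet])$ contains $\bullet$. An orthogonal system is *strongly sequential* if every $\Omega$-normal form has an index.

**Theorem 2.4 ([8, 11], [4]).** *Every index is needed, so strongly sequential systems are sequential. Strong sequentiality is decidable in deterministic exponential time.*

A term $t$ is *soft* if $\omega(t)=\Omega$. The *cap* of a soft term $t=f(t_1,\dots,t_n)$ other than $\Omega$ is the term $f(\omega(t_1),\dots,\omega(t_n))$. The cap is compatible with a scheme, and $t$ is obtained from it by plugging soft terms into its holes (Lemma A.1).

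## 3 Neededness in rewriting

We first describe how indices depend on the path leading to them, and then use this dependence to simulate a game.

### 3.1 Indices relative to a past

The following notion is close to the directions of Huet and Lévy [8] and to the states of Comon's automaton [4].

**Definition 3.1 (Past).** A *past* is a set $S$ of terms. A hole $u$ of $t$ is an *$S$-index* if $\omega(t[u\leftarrow\bullet])$ contains $\bullet$ and is compatible with no member of $S$.

For a hole $v$ of a term $b$, the *past at $v$* is

$$S[b,v]=\{\,m/v \mid m\in S\cup L,\ m\uparrow b\,\},$$

where $m/v$ is $m|_v$ if $v$ is a position of $m$, and $\Omega$ otherwise.

Ordinary indices are the $\emptyset$-indices.

**Lemma 3.2 (One-sided globality).**

1. *If $S\subseteq S'$, a hole that is not an $S$-index is not an $S'$-index.*
2. *Let $t$ be soft with cap $b$, let $v$ be a hole of $b$, and let $u$ be a hole of $t|_v$. Then $vu$ is an $S$-index of $t$ if and only if $u$ is an $S[b,v]$-index of $t|_v$.*
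3. *If every soft term without redexes has an index, the system is strongly sequential.*

**Example 3.3.** The converse of item 1 fails. In the system of the introduction, the past at the first hole of $F(\Omega,\Omega)$ is $S=\{G(1,\Omega),\,G(\Omega,1),\,4\}$. The term $G(\Omega,\Omega)$ has two indices and no $S$-index.

### 3.2 Horn games

**Definition 3.4 (Horn game).** A *Horn game* consists of a finite set $V$ of *facts*, an initial set $I\subseteq V$, and a finite set of *clauses*. A clause $h$ has

- a label $(e_h,i_h)\in\{1,2\}^2$;
- a set of premises $P_h\subseteq V$ with $|P_h|\ge2$;
- a conclusion $c_h\in V\cup\{\top\}$, where $\top\notin V$.

For $X\subseteq V\cup\{\top\}$ put

$$X\cdot(e,i)=\{\,c_h\mid (e_h,i_h)=(e,i),\ P_h\subseteq X\,\}.$$

The *winning* sets form the least family that contains every $X$ with $\top\in X$, and contains $X$ whenever it contains both $X\cdot(e,1)$ and $X\cdot(e,2)$ for some $e$.

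In each round one player chooses $e$, the other chooses $i$, and the current facts are replaced by their consequences. Several clauses may be alternative causes of the same fact.

**Remark 3.5.** The empty set is not winning, since it is its own only successor. Hence no singleton $\{a\}$ with $a\in V$ is winning, since every clause has at least two premises.

**Proposition 3.6.** *Deciding whether the initial set of a Horn game is winning is EXPTIME-hard.*

### 3.3 From games to rules

Let $\Sigma_0$ consist of unary symbols $g,f_1,f_2$, a binary infix symbol "$:$" associating to the right, and constants $0,1$. A term is *inert* if its root is "$:$", $0$ or $1$. A *data term* is built from these three symbols only, so it has no holes.

Fix a Horn game. Give the facts $a\in V$ pairwise distinct data terms $\bar a$ of size $O(|V|)$. A *slot* is a pair $(h,a)$ with $h$ a clause and $a\in P_h$. Fix an order on the slots and let $k$ be their number. An *$e$-node* is a term

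$$f_e\langle x;\,y_1,y_2;\,z\rangle \;=\; f_e(x_1:\dots:x_k:y_1:y_2:z),$$

where $x$ is a vector of terms indexed by the slots. We call $y_1,y_2$ the *successors* and $z$ the *output*. The positions of the displayed symbols "$:$" form the *frame*.

For a fact $a$, let $\alpha^a$ be the vector with $\Omega$ in all slots of the form $(h,a)$ and $0$ elsewhere. For a clause $h$, let $\beta^h$ be the vector with $1$ in all slots of the form $(h,a)$ and $0$ elsewhere.

**Definition 3.7 (The system of a game).** For $a\in V$, a clause $h$ and $e\in\{1,2\}$, put

$$B(a,e)=f_e\langle\alpha^a;\,\bar a,\bar a;\,\Omega\rangle,\qquad B(\top,e)=\Omega,$$

$$C(h,e)=f_{e_h}\langle\beta^h;\,y_1,y_2;\,\Omega\rangle\quad\text{where } y_{i_h}=B(c_h,e)\text{ and } y_{3-i_h}=0.$$

The system $\mathcal R$ has one rule for each element of the set

$$L=\{\,C(h,e)\mid h\text{ a clause},\ e\in\{1,2\}\,\}\ \cup\ \{\,g(B(a,e))\mid a\in I,\ e\in\{1,2\}\,\}.$$

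Its left-hand side is obtained by filling the holes with distinct variables. For $C(h,e)$, the right-hand side is the variable placed in the output of the outer node. For $g(B(a,e))$, it is $0$.

Note that when $c_h=\top$, the terms $C(h,1)$ and $C(h,2)$ coincide and give a single rule.

The presence of $B(a,e)$ in the past records that $a$ holds. This pattern ignores the slots $(h,a)$, so they can be left open without becoming indices. If all the slots of $h$ are open, the schemes of $h$ remain compatible and pass $c_h$ to a successor. A slot whose premise does not hold has to be filled. Filling it with $0$ disables its clause, while filling it with $1$ disables every other clause.

**Lemma 3.8.** *The system $\mathcal R$ is orthogonal and can be constructed in polynomial time.*

A winning strategy unfolds into a term in which every hole is dispensable, even when the actual right-hand sides are used.

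**Proposition 3.9.** *If $I$ is winning, then $\mathcal R$ is not sequential.*

The converse must cover all terms, including those that describe no play. It rests on an invariant.

**Definition 3.10 (Safe past).** A past $S$ is *safe* if there is a set $X$ that is not winning such that every member of $S$ is inert or has the form $B(a,e)$ with $a\in X$.

Such an $X$ does not contain $\top$, so a safe past does not contain $\Omega$.

**Lemma 3.11 (Preservation of safety).** *Suppose that $I$ is not winning and that $S$ is safe. Let $b\ne\Omega$ be a term that is compatible with a scheme but is not a redex. Then $b$ has a hole $v$ such that $S[b,v]$ is safe.*

**Proposition 3.12.** *If $I$ is not winning, then $\mathcal R$ is strongly sequential.*

### 3.4 The complexity of sequentiality

The system $\mathcal R$ is thus either strongly sequential or not sequential at all. This gives our main result.

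**Theorem 3.13 (Hardness of sequentiality).** *Let $\mathcal C$ be any class of sequential orthogonal systems that contains the strongly sequential ones. Membership in $\mathcal C$ is EXPTIME-hard under polynomial-time many-one reductions. This holds already for systems over $\Sigma_0$ with at most two occurrences of defined symbols in each left-hand side.*

**Corollary 3.14.** *Strong sequentiality of orthogonal systems is EXPTIME-complete. In particular, it is not decidable in polynomial time, and it belongs to neither NP nor co-NP unless NP = EXPTIME.*

**Remark 3.15.** The theorem applies to NV-sequentiality [12], to sequentiality for the shallow and growing approximations [4, 9], and to Thatte's left sequentiality [15]. The bound of two occurrences cannot be lowered. With one occurrence we have constructor systems, for which strong sequentiality is decidable in polynomial time [6, 11].

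### 3.5 Church-Rosser is not enough

A *one-step strategy* maps each reducible term to one of its one-step reducts. It is *normalising* if iterating it reaches a normal form from every term that has one. Kennaway's question concerns finite systems that are Church-Rosser on all the terms of their signature. String rewriting systems are a special case, letters being unary symbols.

A strategy has no memory, so if it returns to a term it loops. We merge the initial configurations of two machines into one word and allow every step to be undone, except the halting ones. Undoing steps gives confluence. At the merged word, however, the strategy has to choose the right way back at its first attempt.

**Theorem 3.16 (No computable strategy).** *There is a finite confluent string rewriting system that has no computable normalising one-step strategy.*

## 4 Conclusions and further work

We determined the complexity of strong sequentiality by tracking the patterns pending along a path, which resemble the disjunctive causes of [2]. Their effect on neededness is monotone and each pattern spans at most two nodes, yet together they simulate alternating polynomial space. We also showed that confluence alone does not provide a computable normalising strategy.

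For the larger classes of Remark 3.15 our result is only a lower bound, and we have not determined their exact complexity. It would also be interesting to find conditions on critical pairs, beyond weak orthogonality, under which Kennaway's theorem still holds.

## A Properties of Ω-reduction

The facts in this appendix are standard [11]. By confluence, $\omega$ can be computed from the leaves upwards. For $t=f(t_1,\dots,t_n)\ne\Omega$, let $b=f(\omega(t_1),\dots,\omega(t_n))$. Then $\omega(t)=\Omega$ if $b$ is compatible with a scheme, and $\omega(t)=b$ otherwise.

**Lemma A.1.** *Let $b$ be $\omega(t)$, or let $t$ be soft with cap $b$. Then $b\le t$, and $t|_v$ is soft for every hole $v$ of $b$. Moreover, for every such $v$ and every term $s$, the term $t[v\leftarrow s]$ $\Omega$-reduces to $b[v\leftarrow\omega(s)]$.*

*Proof.* For $b=\omega(t)$, the first two claims follow by induction on $t$ from the recursion above. For a cap, apply them to the arguments of $t$. For the last claim, reduce $s$ to $\omega(s)$ and reduce the soft subterms at the other holes of $b$ to $\Omega$. ∎

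## B Omitted proofs

### B.1 Proofs for Section 3.1

*Proof of Lemma 3.2.* Item 1 is immediate from the definition.

For item 2, let $w=\omega(t|_v[u\leftarrow\bullet])$ and $b'=b[v\leftarrow w]$. By Lemma A.1, the term $t[vu\leftarrow\bullet]$ $\Omega$-reduces to $b'$.

Consider a proper subterm of $b'$ other than $\Omega$. Either it is a subterm of $w$, or it is an upper bound of a proper subterm of $b$ other than $\Omega$. In both cases it is compatible with no scheme. So $\omega(t[vu\leftarrow\bullet])$ is $\Omega$ if $b'$ is compatible with a scheme, and is $b'$ otherwise.

Therefore $vu$ is an $S$-index exactly when $w$ contains $\bullet$ and $b'$ is compatible with no $m\in S\cup L$. Now $m\uparrow b'$ holds if and only if $m\uparrow b$ and $m/v\uparrow w$. This gives the claim.

For item 3, let $t$ be an $\Omega$-normal form. Since $\omega(t)\le t$ and $t$ has a hole, $\omega(t)$ has a hole $v$. The term $t|_v$ is soft and has no redexes, so it has an index $u$. With $w$ as above, $t[vu\leftarrow\bullet]$ $\Omega$-reduces to $\omega(t)[v\leftarrow w]$. This term contains $\bullet$. It is $\Omega$-irreducible by the argument used for the proper subterms of $b'$, which here covers the root as well. Thus $vu$ is an index of $t$. ∎

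### B.2 Proofs for Section 3.2

*Proof of Proposition 3.6.* We use the usual cell-by-cell encoding of computations. By [3], every language in EXPTIME is accepted by an alternating one-tape machine in polynomial space. We may assume that every non-accepting configuration has a first and a second successor, possibly equal, and that rejecting configurations loop.

Given an input, write configurations as words $\gamma_0\dots\gamma_{n-1}$ of a fixed polynomial length $n\ge3$ over a fixed alphabet. The state is attached to the scanned cell, which is never the first or the last one.

For a non-accepting configuration $Q$, let $Q\cdot(e,i)$ be its $e$-th successor if $Q$ is existential, and its $i$-th successor if $Q$ is universal. There are functions $\delta_{e,i}$ such that letter $j$ of $Q\cdot(e,i)$ is $\delta_{e,i}(\gamma_{j-1},\gamma_j,\gamma_{j+1})$, with indices taken modulo $n$.

The facts are the pairs $(j,\gamma)$. For every label $(e,i)$, every $j$ and all letters $\gamma,\gamma',\gamma''$, take a clause with the three premises $(j-1,\gamma)$, $(j,\gamma')$, $(j+1,\gamma'')$. Its conclusion is $\top$ if $\gamma'$ carries an accepting state, and $(j,\delta_{e,i}(\gamma,\gamma',\gamma''))$ otherwise.

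Let $X_Q=\{(j,\gamma_j)\mid 0\le j<n\}$. If $Q$ is accepting, every $X_Q\cdot(e,i)$ contains $\top$, so $X_Q$ is winning. Otherwise $X_Q\cdot(e,i)=X_{Q\cdot(e,i)}$. The quantification "for some $e$ and both $i$" then refers to some successor if $Q$ is existential, and to both successors if $Q$ is universal.

Acceptance and winning are both defined as least fixed points. Induction on each definition therefore shows that $X_Q$ is winning if and only if the machine accepts from $Q$. Take $I=X_Q$ for the initial configuration $Q$. The game is built in polynomial time. ∎

### B.3 Proofs for Section 3.3

*Proof of Lemma 3.8.* Schemes of different clauses $h,h'$ clash at the root or at a slot of $h$, where one has $1$ and the other has $0$. Two distinct schemes of the same clause $h$ clash at successor $i_h$, where the roots are $f_1$ and $f_2$. The schemes $g(B(a,e))$ and $g(B(a',e'))$ clash if $e\ne e'$, and also if $a\ne a'$, since distinct data terms are incompatible. The remaining pairs of schemes have different roots.

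A proper subterm of a scheme, other than $\Omega$, is either inert or of the form $B(a,e)$ with $a\in V$. An inert term is compatible with no scheme. The term $B(a,e)$ is incompatible with the schemes rooted by $g$. Given a clause $h$, choose $a'\in P_h\setminus\{a\}$. At the slot $(h,a')$ the term $B(a,e)$ has $0$, while the schemes of $h$ have $1$.

Finally, there are at most two rules for each clause and for each initial fact, and each has size $O(k+|V|)$. ∎

*Proof of Proposition 3.9.* We define a term $t_X$ for each winning set $X$, by induction on the stage at which $X$ enters the winning family. If $\top\in X$, let $t_X=\Om ega$. Otherwise choose $e$ such that both $X\cdot(e,1)$ and $X\cdot(e,2)$ enter earlier, and let

$$t_X=f_e\langle x^X;\ t_{X\cdot(e,1)},\ t_{X\cdot(e,2)};\ \Omega\rangle.$$

Here $x^X$ has $\Omega$ in the slots $(h,a)$ with $a\in X$, and $0$ elsewhere. Componentwise,

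$$x^X\le\alpha^a\ \text{ if } a\in X,\qquad x^X\le\beta^h\ \text{ if } P_h\subseteq X. \tag{1}$$

Write $t\leadsto w$ if some $s\ge t$ rewrites to $w$ in zero or more steps. Write $t\leadsto_u w$ if $s$ can moreover be chosen with $s|_u=\Omega$.

*Claim 1. For every winning $X$ and every term $w$, we have $t_X\leadsto w$.*

We argue by induction, the case $t_X=\Omega$ being clear. Otherwise $X\cdot(e,1)$ is nonempty by Remark 3.5, so some clause $h$ has $e_h=e$ and $P_h\subseteq X$. By (1) we can refine the slots to $\beta^h$. By induction we can refine the two successors and rewrite them to those of $C(h,1)$. Finally, fill the output with $w$. The resulting term is an upper bound of $C(h,1)$ and rewrites to $w$.

*Claim 2. For every winning $X$ and every hole $u$ of $t_X$, there are $a\in X$, $e'\in\{1,2\}$ and $w\ge B(a,e')$ such that $t_X\leadsto_u w$.*

If $t_X=\Omega$, take $a=\top$ and $w=\Omega$. Otherwise there are two cases.

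- The hole $u$ is a slot or the output of the outer node. If it is the slot $(h,a)$, then $a\in X$. If it is the output, choose any $a\in X$. By (1) we can refine the slots to $\alpha^a$, which leaves $u$ open. By Claim 1 both successors can be refined and rewritten to $\bar a$. Thus $t_X\leadsto_u B(a,e)$.
- The hole $u$ lies in successor $i$. By induction, that successor can be refined without filling $u$ and then rewritten to some $w'\ge B(c,e')$ with $c\in X\cdot(e,i)$. Choose a clause $h$ with label $(e,i)$, conclusion $c$ and $P_h\subseteq X$. Refine the slots to $\beta^h$, turn the other successor into $0$ by Claim 1, and fill the output with $B(a,e)$ for some $a\in X$. We obtain an upper bound of $C(h,e')$, which rewrites to $B(a,e)$.

Now consider $g(t_I)$. None of its nodes has $1$ in a slot, so none is a redex. The whole term is not a redex either, since the successors of $t_I$ are holes or nodes, and not data terms. The term has a hole, so it is an $\Omega$-normal form.

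By Claim 2, for each of its holes some refinement leaves that hole open and rewrites to a term $g(w)$ with $w\ge B(a,e')$ and $a\in I$. This term rewrites to the normal form $0$. Hence no hole of $g(t_I)$ is needed. ∎

*Proof of Lemma 3.11.* Let $X$ witness that $S$ is safe, and put

$$M=\{\,m\in S\cup L\mid m\uparrow b\,\}.$$

The set $M$ contains a scheme. The root of $b$ is thus $g$, $f_1$ or $f_2$, and $M$ contains no inert term. We use three observations.

**(O1)** We are done if $b$ has a hole at which every member of $M$ has an inert subterm. The past at that hole is safe, as witnessed by $\emptyset$.

**(O2)** We are done if $M$ consists of a single scheme $l$. Indeed $b\uparrow l$ and $b\not\ge l$, so $b$ has a hole $v$ at which $l$ has a symbol other than $\Omega$. The proper subterm $l|_v$ is inert or of the form $B(a,e)$ with $a\in V$. By Remark 3.5, the past $\{l|_v\}$ is safe.

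**(O3)** A term other than $\Omega$ that is compatible with an $e$-node either is an $e$-node or has a hole at a frame position. At a frame position every $e$-node has an inert subterm.

*Case 1: $b=g(d)$.* No member of $S$ has root $g$, so every member of $M$ is a scheme $g(B(a,e))$. If $d=\Omega$, the past at this hole consists of the terms $B(a,e)$ with $a\in I$. It is safe because $I$ is not winning.

Otherwise the root of $d$ determines $e$, and by (O3) and (O1) we may assume that $d$ is an $e$-node. Its first successor is compatible with $\bar a$ for every $g(B(a,e))\in M$. If this successor contains a hole, (O1) applies. If not, it equals each such $\bar a$. Then $M$ is a singleton and (O2) applies.

*Case 2: $b$ has root $f_e$.* Every member of $M$ is either $C(h,e')$ with $e_h=e$, or $B(a,e)$ with $a\in X$. By (O3) and (O1) we may assume that $b=f_e\langle x;y_1,y_2;z\rangle$. Since $b$ is compatible with a scheme, each slot holds $0$, $1$ or $\Omega$. Let

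$$Y=\{\,a\mid B(a,e)\in M\,\}\subseteq X.$$

At a slot $(h,a)$ with $a\notin Y$, every member of $M$ has $0$ or $1$. By (O1) we may therefore assume that

$$\text{if the slot }(h,a)\text{ of }b\text{ is a hole, then }a\in Y. \tag{2}$$

*Case 2a: some slot $(h,a)$ holds $1$.* Then all the schemes in $M$ belong to $h$, and $Y\subseteq\{a\}$. Choose $a'\in P_h\setminus\{a\}$. The slot $(h,a')$ is not a hole, by (2). It does not hold $0$, because $b$ is compatible with a scheme of $h$. So it holds $1$, which gives $Y\subseteq\{a'\}$ and hence $Y=\emptyset$.

Thus $M\subseteq\{C(h,1),C(h,2)\}$. By (O2) we may assume that these two schemes are distinct and both lie in $M$. Then $c_h\in V$, and $y_{i_h}$ is compatible with two terms having different roots, so $y_{i_h}=\Omega$. The past at this hole is $\{B(c_h,1),B(c_h,2)\}$, which is safe by Remark 3.5.

*Case 2b: no slot holds $1$.* If a clause $h$ has a scheme in $M$, then all its slots are holes of $b$, so $P_h\subseteq Y\subseteq X$ by (2). At least one such clause exists, so $|Y|\ge2$.

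Since $X$ is not winning, we can choose $i$ such that $X\cdot(e,i)$ is not winning. Successor $i$ of each member of $M$ is either a data term or a term $B(c,e')$ with $c\in X\cdot(e,i)$. In the latter case $c\ne\top$.

If $y_i=\Omega$, the past at this hole is safe, as witnessed by $X\cdot(e,i)$. Otherwise note that $y_i$ is compatible with $\bar a$ for two distinct $a\in Y$. It is therefore inert and contains a hole. By compatibility, successor $i$ of every member of $M$ is then a data term, and (O1) applies to that hole. ∎

*Proof of Proposition 3.12.* We show, by induction on size, that every soft term $t$ without redexes has an $S$-index for every safe $S$.

If $t=\Omega$, its root is an $S$-index, because $\bullet$ is compatible with no scheme and with no member of a safe past.

Otherwise let $b$ be the cap of $t$. It differs from $\Omega$ and is compatible with a scheme. It is not a redex, since $b\le t$. Lemma 3.11 gives a hole $v$ of $b$ such that $S[b,v]$ is safe. The proper subterm $t|_v$ is soft and has no redexes, so it has an $S[b,v]$-index $u$. By Lemma 3.2(2), $vu$ is an $S$-index of $t$.

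The empty past is safe, so Lemma 3.2(3) concludes the proof. ∎

### B.4 Proofs for Section 3.4

*Proof of Theorem 3.13.* By Lemma 3.8 and Propositions 3.9 and 3.12, the system $\mathcal R$ is computed in polynomial time and belongs to $\mathcal C$ exactly when $I$ is not winning. Now apply Proposition 3.6 and the closure of EXPTIME under complement. The restrictions on the rules hold by Definition 3.7. ∎

*Proof of Corollary 3.14.* Completeness follows from Theorems 2.4 and 3.13. The time hierarchy theorem gives P ≠ EXPTIME. If an EXPTIME-complete problem lies in NP or in co-NP, then NP = EXPTIME, again by closure under complement. ∎

### B.5 Proofs for Section 3.5

*Proof of Theorem 3.16.* Let $U_0,U_1\subseteq\mathbb N$ be disjoint recursively enumerable sets such that no decidable set contains $U_0$ and is disjoint from $U_1$ (see [14]).

For $j\in\{0,1\}$, choose a deterministic one-tape machine $M_j$ that halts exactly when $n\in U_j$, if started in state $q_j$ just to the right of the input $1^n$. We may assume the following.

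- The machines have disjoint sets of states and a common tape alphabet $\Gamma$.
- They never move off the left end of the tape.
- Letters are *marked* or *unmarked*, with $1$ marked and the blank $\square$ unmarked, and no instruction changes the marking of a cell.

Take fresh letters $p_0,p_1,s,\triangleright,\triangleleft,\bot$. Let $T_j$ consist of the rules

- $p_j1\to1p_j$ and $p_j\triangleleft\to q_j\triangleleft$;
- $qa\to bq'$, for each instruction of $M_j$ moving right;
- $cqa\to q'cb$, for each instruction of $M_j$ moving left and each $c\in\Gamma$;
- $q\triangleleft\to q\square\triangleleft$, for each state $q$ of $M_j$.

The *reversible* rules of our system are those of $T_0$ and $T_1$, the merging rules $\triangleright p_0\to\triangleright s$ and $\triangleright p_1\to\triangleright s$, and the reverses of all these. The remaining rules are $qa\to\bot$ for each state $q$ and letter $a\in\Gamma$ on which the corresponding machine halts, together with $x\bot\to\bot$ and $\bot x\to\bot$ for every letter $x$.

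*Confluence.* Every step either uses a reversible rule or produces a word containing $\bot$. A word containing $\bot$ reduces to $\bot$, and all its reducts contain $\bot$.

Consider two reductions from the same word. If one of them uses only reversible rules, we undo it and follow the other. Otherwise both end in words that reduce to $\bot$.

*Strategies.* Put $w_n=\triangleright s1^n\triangleleft$ and $w_{n,j}=\triangleright p_j1^n\triangleleft$. The only one-step reducts of $w_n$ are $w_{n,0}$ and $w_{n,1}$. If $n\in U_0\cup U_1$, then $w_n$ has the normal form $\bot$.

A *$j$-configuration* is a word $\triangleright uqv\triangleleft$ with $u,v\in\Gamma^*$, where $q$ is $p_j$ or a state of $M_j$. The rules of $T_j$ and their reverses preserve $j$-configurations and the number of marked letters. Each $j$-configuration has at most one $T_j$-successor.

Suppose that $n\notin U_j$. Let $K$ be the set of words connected to $w_{n,j}$ by $T_j$-steps in either direction. The $T_j$-run from $w_{n,j}$ is infinite. By determinism, having an infinite run is preserved along steps in both directions, as in Post's argument [13]. So every word of $K$ has an infinite $T_j$-run, which has two consequences.

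- No word of $K$ is a normal form or contains a halting pair $qa$.
- If $\triangleright p_jv\triangleleft\in K$, then $v\in1^*$, since otherwise the scan by $p_j$ gets stuck. Counting marked letters gives $v=1^n$.

Thus the only step of the whole system that leaves $K$ is $w_{n,j}\to w_n$. If a one-step strategy $\sigma$ has $\sigma(w_n)=w_{n,j}$, its reduction from $w_n$ stays in $K\cup\{w_n\}$ forever and reaches no normal form.

Consequently, a normalising strategy $\sigma$ satisfies $\sigma(w_n)=w_{n,0}$ for all $n\in U_0$, and $\sigma(w_n)=w_{n,1}$ for all $n\in U_1$. The set $\{n\mid\sigma(w_n)=w_{n,0}\}$ contains $U_0$ and is disjoint from $U_1$, so $\sigma$ is not computable. ∎
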